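\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{redrule}{Rule}
\newtheorem{myclaim}{Claim}
\newenvironment{claimproof}{\par\noindent\textit{Proof. }}{\hfill$\blacksquare$\par\medskip}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\prob}[3]{\begin{quote}\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{quote}}

\title{Preserving Strong $k$-Connectivity by Keeping Linearly Many Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$k$-connectivity preserver} of a directed graph is a spanning subgraph in which, for
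every~$i\le k$, the same vertex pairs are joined by~$i$ arc-disjoint paths in each direction.
For constant~$k\ge 3$, the number of arcs needed for~$n$ vertices was known to lie
between~$\Omega(n)$ and~$\Oh(n\log n)$. We close this gap: every inclusion-minimal
$k$-connectivity preserver has~$\Oh(k^{3/2}4^k n)$ arcs, so the optimal size is~$\Theta(n)$ for
every constant~$k$. We also obtain a linear bound for vertex-disjoint paths.
\end{abstract}

\section{Introduction}

Sparse certificates are a basic tool in algorithms for graph connectivity. A certificate replaces
a graph by a subgraph that has few edges and the same connectivity up to a threshold~$k$.
For undirected graphs, Nagamochi and Ibaraki~\cite{NI92} showed that~$k(n-1)$ edges suffice for
all vertex pairs at once. For directed graphs, even preserving reachability may
require~$\Omega(n^2)$ arcs, as a complete bipartite graph oriented from left to right shows. Strong
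components, in contrast, can be preserved with fewer than~$2n$ arcs. We study the extension of
strong components to higher connectivity. Let~$\kappa_G(s,t)$ be the largest number~$i$ such
that~$G$ has~$i$ arc-disjoint $(s,t)$-paths and also~$i$ arc-disjoint $(t,s)$-paths.

\prob{$k$-Connectivity Preserver}{A directed graph~$G=(V,E)$ and an integer~$k\ge 1$.}{Find a
spanning subgraph~$H$ of~$G$ with few arcs such
that~$\min(k,\kappa_H(s,t))=\min(k,\kappa_G(s,t))$ for all~$s,t\in V$.}

The vertex pairs with~$\kappa_G(s,t)\ge k$ form an equivalence relation. For~$k\ge 2$, the paths
between two equivalent vertices may have to leave their class, and many classes may route paths
through the same part of the graph. Thus, the classes cannot be treated independently. Hoppenworth,
Saranurak, and Wang~\cite{HSW25} determined the size of preservers for constant~$k$ up to a factor
of~$\log n$. To our knowledge, the existence of preservers with~$\Oh(n)$ arcs has remained open
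for every~$k\ge 3$. We prove that they exist.

\paragraph{Related Work.}
It is classical that~$\Oh(kn)$ arcs suffice if the whole graph is $k$-connected~\cite{Dal77,Mad85}
or if only the connectivity from one root matters~\cite{Lov73}. Georgiadis, Italiano, Laura, and
Parotsidis obtained~$\Oh(n)$ arcs for all pairs when~$k=2$, both for arc-disjoint~\cite{GILP16} and
for vertex-disjoint paths~\cite{GILP18}. For larger constant~$k$, the known bounds come from
\emph{fault-tolerant} preservers, which keep the strong components after the failure of any~$k-1$
arcs and are therefore also $k$-connectivity preservers. Chakraborty and Choudhary~\cite{CC20} gave
the first such preservers of subquadratic size for every constant number of failures. Hoppenworth
et al.~\cite{HSW25} improved the size to~$\Oh(k4^k n\log n)$, and their result extends to vertex
failures. They also constructed $k$-connectivity preservers with~$\Oh(n\sqrt{kn})$ arcs. Recently,
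Lee and Fan~\cite{LF26} showed that tolerating two failures may require~$\Omega(n\log n)$ arcs.
Hence, fault-tolerant preservers cannot yield a linear bound for any~$k\ge 3$.

\paragraph{Our Results.}
\begin{table}[t]
\caption{Worst-case number of arcs needed by a $k$-connectivity preserver on~$n$ vertices. The
first three columns treat~$k$ as a constant.}
\label{tab:overview}
\medskip
\centering
\begin{tabular}{lllll}
\hline
 & \multicolumn{2}{l}{Earlier work} & \multicolumn{2}{l}{This work}\\
Paths & $k=2$ & $k\ge 3$ & $k\ge 3$ & arbitrary~$k$\\
\hline
arc-disjoint & $\Theta(n)$ & $\Oh(n\log n)$ & $\Theta(n)$ & $\Oh(k^{3/2}4^k n)$\\
 & \cite{GILP16} & \cite{HSW25} & Cor.~\ref{cor:arc} & Cor.~\ref{cor:arc}\\
\hline
vertex-disjoint & $\Theta(n)$ & $\Oh(n\log n)$ & $\Theta(n)$ & $\Oh(k^{7/2}4^k n)$\\
 & \cite{GILP18} & via \cite{HSW25} & Thm.~\ref{thm:vertex} & Thm.~\ref{thm:vertex}\\
\hline
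\end{tabular}
\end{table}
Table~\ref{tab:overview} compares our bounds with the earlier ones. We show that deleting unneeded
arcs in an arbitrary order leaves~$\Oh(k^{3/2}4^k n)$ arcs. This takes polynomial time even if~$k$
is part of the input. The bound is optimal for constant~$k$, and it improves
on~$\Oh(k4^k n\log n)$ throughout the range~$k=\Oh(\log n)$, outside of which neither bound is
subquadratic. Together with the lower bound of Lee and Fan, it separates $k$-connectivity
preservers from fault-tolerant preservers for every constant~$k\ge 3$. The underlying structural
result, Theorem~\ref{thm:main}, applies to arbitrary terminal sets. It also gives a constant-factor
approximation for the smallest preserver when~$k$ is constant, and a linear bound for
vertex-disjoint paths. Our bounds are exponential in~$k$; we do not decide whether~$\Oh(kn)$ arcs
always suffice.

Our approach comes from the work of Gr\"uttemeier, Komusiewicz, Morawietz, and
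Sommer~\cite{GKMS21} on protecting undirected graphs against small $(s,t)$-cuts. They first
eliminate the edges that lie in no small minimal cut and then exploit the structure of the reduced
graph. In their kernelization, they merge highly connected vertices and count the remaining edges
along a \emph{cut tree}, a binary tree of minimum cuts. We follow this plan. The obstacle in
directed graphs is that a cut with few forward arcs may have arbitrarily many backward arcs, and
merging one of its shores may destroy other small cuts. We therefore leave the graph unchanged and
merge only an auxiliary set of vertices, called \emph{ports}. Each node of the cut tree creates at
most~$2k$ ports. Whenever an arc obstructs a merge, uncrossing shows that it lies in a small cut
which can be saturated from a fixed root, and we prove that the number of such arcs is linear in
the number of ports. Further tools from earlier work are credited where we use them.

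\section{Preliminaries}

A \emph{digraph}~$H=(V,E)$ is finite and may have parallel arcs but no loops. We write~$n:=|V|$.
An arc~$e$ has \emph{tail}~$u_e$ and \emph{head}~$v_e$. Paths are directed, repeat no vertex, and
may consist of a single vertex. For~$X\subseteq V$, the subgraph induced by~$X$ is~$H[X]$. An
arc~$e$ \emph{enters}~$X$ if~$v_e\in X$ and~$u_e\notin X$; in this case we call~$X$ a \emph{side}
of~$e$. We write~$\delta(X)$ for the set of arcs entering~$X$, we write~$\partial X$ for the set of
their heads, and we let~$d(X):=|\delta(X)|$ be the \emph{in-degree} of~$X$. The \emph{reverse}
of~$H$ is obtained by reversing every arc.

Let~$c_k:=\frac{1}{k+1}\binom{2k}{k}$ be the $k$th Catalan number. It counts the nondecreasing
integer sequences~$(x_1,\dots,x_k)$ with~$1\le x_i\le i$ for all~$i$. For~$k\ge 1$, we
have~$c_{k+1}\ge 2c_k$ and~$c_k\le 4^k/k^{3/2}$.

\subsection{Connectivity and Cuts}

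Let~$\lambda(s,t)$ be the maximum number of arc-disjoint $(s,t)$-paths in~$H$,
with~$\lambda(s,s):=\infty$. Thus,~$\kappa(s,t)=\min(\lambda(s,t),\lambda(t,s))$. We add a subscript
when the digraph is not~$H$. The following two facts are standard~\cite{Fra11}. The first is
Menger's theorem; its last sentence holds because each of the~$\mu$ paths must use one of the~$\mu$
arcs of~$\delta(X)$.

\begin{fact}\label{fact:menger}
Let~$R,\Omega\subseteq V$ be disjoint and nonempty, and let~$\mu$ be the minimum of~$d(X)$ over
all~$X$ with~$\Omega\subseteq X\subseteq V\setminus R$. There are~$\mu$ arc-disjoint paths from~$R$
to~$\Omega$, each meeting~$\Omega$ only in its last vertex. If~$X$ attains the minimum, then every
arc of~$\delta(X)$ lies on one of these paths, and each of the paths enters~$X$ once and never
leaves it.
\end{fact}

\begin{fact}\label{fact:submod}
For~$X,Y\subseteq V$, let~$d(X,Y)$ be the number of arcs between~$X\setminus Y$ and~$Y\setminus X$
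in either direction. Then,~$d(X)+d(Y)=d(X\cap Y)+d(X\cup Y)+d(X,Y)$.
\end{fact}

A set~$Y\subseteq V$ is \emph{$r$-linked} for a vertex~$r$ if~$r\notin Y$ and~$d(X)\ge d(Y)$ for
all~$X$ with~$Y\subseteq X\subseteq V\setminus\{r\}$. Fact~\ref{fact:submod} directly implies the
following.

\begin{fact}\label{fact:linked}
If~$Y$ is $r$-linked and~$r\notin X$, then~$d(X\cap Y)\le d(X)$.
\end{fact}

We work with a nonempty set~$T\subseteq V$ of \emph{terminals}; the problem from the introduction
is the case~$T=V$. By Menger's theorem,~$\kappa(x,z)\ge\min(\kappa(x,y),\kappa(y,z))$. Hence, for
every~$j\ge 0$ the condition~$\kappa(s,t)\ge j$ defines an equivalence relation on~$T$. We call its
classes the \emph{$j$-classes}. The only $0$-class is~$T$, and every $j$-class is a union of
$(j+1)$-classes.

\subsection{Basic Observations}

We first describe the arcs that a preserver cannot lose.

\begin{definition}\label{def:witness}
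Let~$T\subseteq V$ and~$k\ge 1$. A \emph{witness} for an arc~$e$ is a triple~$(s,t,Y)$ such
that~$Y$ is a side of~$e$, $s\in T\setminus Y$, $t\in T\cap Y$, and~$d(Y)\le\min(k,\kappa(s,t))$.
The arc~$e$ is \emph{critical} if it has a witness. Its \emph{level}~$\ell(e)\in\{1,\dots,k\}$ is
the minimum of~$d(Y)$ over all its witnesses.
\end{definition}

\begin{redrule}\label{rule:delete}
If the current digraph has an arc that is not critical, then delete this arc.
\end{redrule}

\begin{lemma}\label{lem:safe}
Rule~\ref{rule:delete} does not change~$\min(k,\kappa(s,t))$ for any~$s,t\in T$, and it can be
applied exhaustively in polynomial time.
\end{lemma}
\begin{proof}
We show that~$e$ is critical if and only if its deletion decreases~$\min(k,\kappa(s,t))$ for
some~$s,t\in T$. Both statements follow, since this condition can be tested by maximum-flow
computations.

$(\Rightarrow)$ If~$(s,t,Y)$ is a witness for~$e$,
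then~$\lambda_{H-e}(s,t)\le d(Y)-1<\min(k,\kappa(s,t))$.

$(\Leftarrow)$ After possibly exchanging~$s$ and~$t$, we
have~$\lambda_{H-e}(s,t)<\min(k,\kappa(s,t))$. Hence, some set~$Y$ with~$t\in Y$ and~$s\notin Y$ is
entered by fewer than~$\min(k,\kappa(s,t))$ arcs other than~$e$. Since~$d(Y)\ge\kappa(s,t)$, the
arc~$e$ enters~$Y$. Thus,~$(s,t,Y)$ is a witness for~$e$.
\end{proof}

\begin{lemma}\label{lem:witness}
If~$(s,t,Y)$ is a witness for~$e$, then~$d(Y)=\kappa(s,t)$, the set~$Y$ is $s$-linked, and~$H[Y]$
contains a $(v_e,t)$-path.
\end{lemma}
\begin{proof}
We have~$d(Y)\le\kappa(s,t)\le\lambda(s,t)\le d(Y)$. Hence,~$Y$ has minimum in-degree among the
sets that contain~$t$ and avoid~$s$, which gives the first two statements. The third follows from
Fact~\ref{fact:menger} with~$R=\{s\}$ and~$\Omega=\{t\}$: one of the paths uses~$e$ and stays in~$Y$
afterwards.
\end{proof}

It remains to bound the number of critical arcs of an arbitrary digraph.

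\section{Ports and the Merge Operation}\label{sec:ports}

A single path may contain many critical arcs in series. Ports are the vertices that pay for such
series. In this section, we show that the ports inside a set~$X$ can be replaced by at most~$d(X)$
ports once certain arcs have been set aside.

\begin{definition}\label{def:guard}
An \emph{arc system} is a set~$F\subseteq E$ together with a side~$Y_e$ for each~$e\in F$; subsets
of~$F$ inherit these sides. Let~$P\subseteq V$ be a set of \emph{ports}.
\begin{enumerate}
\item The set~$P$ \emph{guards}~$F$ if for all distinct~$e,f\in F$, every $(v_e,u_f)$-path
in~$H[Y_e\setminus Y_f]$ contains a vertex of~$P$.
\item An arc~$e\in F$ is \emph{$P$-anchored in} a set~$X\subseteq V$ if~$H[X\cap Y_e]$ contains a
path from~$v_e$ to a vertex of~$P$. For~$X=V$, we simply say that~$e$ is \emph{$P$-anchored}.
\item The \emph{merge of~$X$ in~$P$} is the port set~$P/X:=(P\setminus X)\cup\partial X$.
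\end{enumerate}
\end{definition}

Note that~$P$ guards~$F$ whenever~$P$ contains all heads or all tails of the arcs of~$F$.

\begin{lemma}\label{lem:merge}
Let~$P$ guard an arc system~$F$ and let~$X\subseteq V$.
\begin{enumerate}
\item If no arc of~$F$ is $P$-anchored in~$X$, then~$P/X$ guards~$F$, and every $P$-anchored arc
of~$F$ is $(P/X)$-anchored.
\item If~$X$ contains the tails of all arcs of~$F$, then~$(P\cap X)\cup\partial X$ guards~$F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first statement, let~$e\in F$ and let~$Q$ be a path in~$H[Y_e]$ from~$v_e$ to a
vertex~$p\in P$. It suffices to show that~$Q$ meets~$P/X$. If~$p\notin X$, then~$p\in P/X$.
Otherwise,~$Q$ ends in~$X$ and, since~$e$ is not $P$-anchored in~$X$, also has a vertex outside
of~$X$. Thus,~$Q$ enters~$X$ and meets~$\partial X$.

For the second statement, consider a $(v_e,u_f)$-path in~$H[Y_e\setminus Y_f]$. It meets~$P$ and
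ends in~$X$. Either it lies in~$X$ and meets~$P\cap X$, or it enters~$X$ and meets~$\partial X$.
\end{proof}

We will use Lemma~\ref{lem:merge} in both directions. When passing to the reverse of~$H$, we
replace every side~$Y$ by~$V\setminus Y$. This preserves the in-degree of the side and turns a
witness~$(s,t,Y)$ into the witness~$(t,s,V\setminus Y)$.
Moreover,~$(V\setminus Y_f)\setminus(V\setminus Y_e)=Y_e\setminus Y_f$, so the guarding condition
for~$(e,f)$ becomes the guarding condition for~$(f,e)$. This gives the following.

\begin{fact}\label{fact:reverse}
Passing to the reverse digraph preserves the critical arcs, their levels, the $j$-classes, and the
property that~$P$ guards~$F$.
\end{fact}

\section{Bounds for a Single Root}\label{sec:root}

In this section, we consider arc systems whose sides are all linked from one vertex. We call an arc
system \emph{$(r,k)$-rooted} if each of its sides is $r$-linked and has in-degree at most~$k$. We
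first bound the number of arcs that are anchored at one fixed port, assuming that every side
contains few ports. Afterwards, we remove this assumption by repeated merges.

The first proof adapts the branching on farthest minimum cuts that is used to count important
separators~\cite{Mar06,CLL09}, where Catalan numbers are known to appear~\cite{BF21}. Farthest
minimum cuts are also central to the constructions of fault-tolerant
preservers~\cite{BCR18,HSW25}. Unlike there, we must also count the arcs in all the other minimum
cuts that occur during the branching. As in treewidth reduction~\cite{MOR13}, we use that these
cuts are arranged in series.

\begin{lemma}\label{lem:oneport}
Let~$k\ge 1$, let~$F$ be an $(r,k)$-rooted arc system guarded by~$P$, and let~$p\in P$. Suppose
that every~$e\in F$ is $\{p\}$-anchored and satisfies~$|Y_e\cap P|\le L$. Then,~$|F|\le c_k\, kL$.
\end{lemma}
\begin{proof}
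We may assume that~$F\neq\emptyset$, and thus~$p\ne r$. A \emph{state} is a pair~$(R,\Omega)$ of
disjoint vertex sets with~$r\in R$ and~$p\in\Omega$. An arc~$e\in F$ \emph{fits} this state if
\[
Y_e\cap R=\emptyset,\qquad u_e\notin\Omega,\qquad\text{and}\qquad d(Y_e\cup\Omega)=d(Y_e).
\]
Every side contains~$p$, so every arc of~$F$ fits the initial state~$(\{r\},\{p\})$. We move each
arc through a sequence of states that it fits.

Consider a state~$(R,\Omega)$ that some arc fits. Its \emph{value}~$\mu$ is the minimum of~$d(X)$
over all~$X$ with~$\Omega\subseteq X\subseteq V\setminus R$. Let~$\Omega^*$ be the union of all
minimizers, which is itself a minimizer by Fact~\ref{fact:submod}. Fix an order~$a_1,\dots,a_\mu$
of~$\delta(\Omega^*)$ in which the arcs with tail in~$R$ come first, and let~$w_i$ be the tail
of~$a_i$.

Let~$e$ fit the state and set~$Y'_e:=Y_e\cup\Omega$. Then,~$\mu\le d(Y'_e)\le k$. We
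have~$d(Y'_e\cap\Omega^*)\ge\mu$ by the definition of~$\mu$,
and~$d(Y'_e\cup\Omega^*)\ge d(Y_e)=d(Y'_e)$ because~$Y_e$ is $r$-linked. Thus,
Fact~\ref{fact:submod} yields
\begin{equation}\label{eq:tight}
d(Y'_e\cap\Omega^*)=\mu,\qquad d(Y'_e\cup\Omega^*)=d(Y_e),\qquad d(Y'_e,\Omega^*)=0.
\end{equation}

\textbf{Case 1:~$v_e\in\Omega^*$.} We say that~$e$ \emph{ends} at this state.

\textbf{Case 2:~$v_e\notin\Omega^*$.} Since~$u_e\notin Y'_e$, the last equation
of~\eqref{eq:tight} implies~$u_e\notin\Omega^*$. A $(v_e,p)$-path in~$H[Y_e]$ enters~$\Omega^*$, so
there is a smallest index~$i$ with~$w_i\in Y_e$. We move~$e$ \emph{with index~$i$} to the pair
\[
(R',\Omega'):=\bigl(R\cup\{w_1,\dots,w_{i-1}\},\ \Omega^*\cup\{w_i\}\bigr).
\]
The set~$R'$ avoids both~$Y_e$ and~$\Omega^*$, whereas~$\Omega'\subseteq Y_e\cup\Omega^*$. Hence,
this pair is a state and~$u_e\notin\Omega'$. Moreover,~$Y_e\cup\Omega'=Y'_e\cup\Omega^*$, so~$e$
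fits the new state by~\eqref{eq:tight}. The new value is larger than~$\mu$, since~$R'\supseteq R$
and~$\Omega'$ properly contains~$\Omega^*$.

The values are at most~$k$, so every arc eventually ends at some state. The lemma now follows from
two claims.

\begin{myclaim}
At most~$c_k$ states are visited by arcs of~$F$.
\end{myclaim}
\begin{claimproof}
A visited state is determined by the indices~$i_1,\dots,i_h$ of the moves leading to it. After a
move with index~$i$, the arcs~$a_1,\dots,a_{i-1}$ lead from~$R'$ to~$\Omega'$. Hence, the order
fixed for the new state starts with at least~$i-1$ arcs with tail in~$R'$, and none of these can be
chosen for the next move. It follows that~$i_1\le\dots\le i_h$. Let~$\mu_0<\dots<\mu_h\le k$ be
the values of the states on the way. Then,~$h\le k$ and~$1\le i_l\le\mu_{l-1}\le k-h+l-1$ for
all~$l$. Now, write~$k-h$ ones followed by~$i_1+1,\dots,i_h+1$. This is a nondecreasing sequence of
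length~$k$ whose $l$th entry is at most~$l$, and it determines~$(i_1,\dots,i_h)$. There are~$c_k$
such sequences.
\end{claimproof}

\begin{myclaim}
At most~$kL$ arcs end at each state.
\end{myclaim}
\begin{claimproof}
Let the state be~$(R,\Omega)$ and take~$\mu\le k$ paths from~$R$ to~$\Omega$ as in
Fact~\ref{fact:menger}. An arc~$e$ that ends here enters~$Y'_e\cap\Omega^*$, which is a minimizer
by~\eqref{eq:tight}. Thus,~$e$ lies on one of the paths. Let~$e_1,\dots,e_q$ be the arcs that end
here and lie on one fixed path~$Q$, in their order along~$Q$. We show that~$q\le L$.

For~$i<q$, let~$Q_i$ be the subpath of~$Q$ from the head of~$e_i$ to the tail of~$e_{i+1}$. By
Fact~\ref{fact:menger}, the subpath~$Q_i$ avoids~$\Omega$, lies inside~$Y'_{e_1}\cap\Omega^*$
and~$Y'_{e_i}\cap\Omega^*$, and lies outside of~$Y'_{e_{i+1}}\cap\Omega^*$. Hence,~$Q_i$ lies
in~$Y_{e_1}$ and in~$Y_{e_i}\setminus Y_{e_{i+1}}$. Since~$P$ guards~$F$, each~$Q_i$ contains a
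port. The subpaths are vertex-disjoint and avoid the port~$p\in\Omega\cap Y_{e_1}$.
Consequently,~$q\le|Y_{e_1}\cap P|\le L$.
\end{claimproof}

Multiplying the two bounds gives~$|F|\le c_k\,kL$.
\end{proof}

Next, we allow sides with many ports. We repeatedly replace a set with many ports and a small
boundary by this boundary, similar to the recursion used for connectivity-preserving vertex
sparsifiers~\cite{CDK+21}.

\begin{theorem}\label{thm:root}
Let~$k\ge 1$ and let~$F$ be an $(r,k)$-rooted arc system. If~$P$ guards~$F$ and every arc of~$F$
is $P$-anchored, then~$|F|\le 7k^2c_k|P|$.
\end{theorem}
\begin{proof}
We use induction on~$|P|$. Call a set~$X\subseteq V\setminus\{r\}$ \emph{heavy} if~$d(X)\le k$
and~$|X\cap P|\ge 2k$.

\textbf{Case 1: There is no heavy set.} This includes the case~$P=\emptyset$. Every side contains
fewer than~$2k$ ports. For each~$p\in P$, we apply Lemma~\ref{lem:oneport} to the $\{p\}$-anchored
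arcs and obtain~$|F|\le 2k^2c_k|P|$.

\textbf{Case 2: There is a heavy set.} Let~$X$ be an inclusion-minimal heavy set and
let~$q:=|X\cap P|$. We partition~$F$ into~$F_0:=F\cap\delta(X)$, the set~$F_1$ of all other arcs
that are $P$-anchored in~$X$, and the remaining set~$F_2$. Clearly,~$|F_0|\le k\le q/2$.

Let~$e\in F_1$. Then,~$v_e\in X$ and, since~$e\notin\delta(X)$, also~$u_e\in X$.
Thus,~$X\cap Y_e$ is a proper subset of~$X$. Its in-degree is at most~$k$ by
Fact~\ref{fact:linked}, so the minimality of~$X$ implies~$|X\cap Y_e\cap P|<2k$. Therefore,~$Y_e$
contains at most~$3k$ vertices of~$P_1:=(P\cap X)\cup\partial X$. By Lemma~\ref{lem:merge}, the
set~$P_1$ guards~$F_1$. Each arc of~$F_1$ is $\{p\}$-anchored for one of the~$q$
vertices~$p\in P\cap X$. Hence, Lemma~\ref{lem:oneport} with port set~$P_1$
gives~$|F_1|\le 3k^2c_k\,q$.

Again by Lemma~\ref{lem:merge}, the set~$P/X$ guards~$F_2$ and every arc of~$F_2$ is
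$(P/X)$-anchored. Since~$|P/X|\le|P|-q+k\le|P|-q/2$, the induction hypothesis applies to~$F_2$.
Altogether,
\[
|F|\le q/2+3k^2c_k\,q+7k^2c_k\,(|P|-q/2)\le 7k^2c_k|P|.\qedhere
\]
\end{proof}

\section{On the Size of Preservers}

\subsection{A Linear Bound for Arc-Disjoint Paths}

We now count the critical arcs of a digraph~$H$ for given~$T$ and~$k$. For every critical arc~$e$,
fix a witness~$(s_e,t_e,Y_e)$ with~$d(Y_e)=\ell(e)$. Unless we specify other sides, a set of
critical arcs is regarded as an arc system with the sides~$Y_e$. By Lemma~\ref{lem:witness}, we
have~$\kappa(s_e,t_e)=\ell(e)$.

The next lemma connects critical arcs to Section~\ref{sec:root}. It says that an arc that lies
behind a small cut, seen from its witness, has a small side that is linked from a root of our
choice.

\begin{lemma}\label{lem:delegate}
Let~$e$ be a critical arc, let~$j<\ell(e)$, and let~$r$ be a terminal with~$\kappa(r,s_e)\ge j$.
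Let~$B\subseteq V\setminus\{s_e\}$ be a set with~$v_e\in B$ and~$d(B)\le j$. Then,~$e$ has an
$r$-linked side~$Z$ with~$d(Z)\le j$ and~$B\cap Y_e\subseteq Z\subseteq Y_e$.
\end{lemma}
\begin{proof}
Among all sets~$Z$ with~$B\cap Y_e\subseteq Z\subseteq Y_e$, choose one of minimum in-degree. It is
a side of~$e$. Since~$Y_e$ is $s_e$-linked, Fact~\ref{fact:linked}
gives~$d(Z)\le d(B\cap Y_e)\le j$. If~$r\in Z$, then~$(s_e,r,Z)$ is a witness for~$e$
with~$d(Z)<\ell(e)$, a contradiction. Thus,~$r\notin Z$.

Let~$Z\subseteq X\subseteq V\setminus\{r\}$. If~$s_e\in X$,
then~$d(X)\ge\lambda(r,s_e)\ge j\ge d(Z)$. Otherwise,~$d(X)\ge d(X\cap Y_e)$ by
Fact~\ref{fact:linked}, and~$d(X\cap Y_e)\ge d(Z)$ by the choice of~$Z$. Hence,~$Z$ is $r$-linked.
\end{proof}

We split each class by the following directed version of the cut trees of Gr\"uttemeier et
al.~\cite{GKMS21}. All cuts are taken in the whole digraph~$H$.

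\begin{definition}\label{def:cuttree}
A \emph{cut tree} of a $j$-class~$C$ is a rooted binary tree whose nodes~$x$ carry nonempty
labels~$C_x\subseteq C$ such that
\begin{enumerate}
\item the label of the root is~$C$,
\item each inner node~$x$ has a set~$B_x\subseteq V$ with~$d(B_x)=j$, a left child with
label~$C_x\setminus B_x$, and a right child with label~$C_x\cap B_x$, and
\item the label of each leaf is a $(j+1)$-class.
\end{enumerate}
\end{definition}

A cut tree can be built from the root down. No set of in-degree~$j$ splits a $(j+1)$-class, so
every label is a union of $(j+1)$-classes. A label that contains two such classes contains
terminals~$a$ and~$b$ with~$\lambda(a,b)=j$, and Menger's theorem provides the set~$B_x$. If~$C$
consists of~$q$ many $(j+1)$-classes, then the tree has~$q-1$ inner nodes.

\begin{lemma}\label{lem:class}
Let~$0\le j\le k$ and let~$C$ be a $j$-class that consists of the $(j+1)$-classes~$C_1,\dots,C_q$.
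Let~$F$ be a set of critical arcs~$e$ with~$\ell(e)\ge j$ and~$s_e,t_e\in C$, and
let~$P\supseteq C$ guard~$F$. Set~$N:=|P|+2j(q-1)$. Then, there are
sets~$F_1,\dots,F_q\subseteq F$ and~$P_1,\dots,P_q\subseteq V$ such that
\begin{enumerate}
\item for each~$i$, all~$e\in F_i$ satisfy~$\ell(e)\ge j+1$ and~$s_e,t_e\in C_i$, and~$P_i$
contains~$C_i$ and guards~$F_i$,
\item $|P_1|+\dots+|P_q|\le N$, and
\item $|F\setminus(F_1\cup\dots\cup F_q)|\le j(q-1)+14j^2c_jN$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a terminal~$r\in C$ and a cut tree of~$C$. From the root down, we assign sets~$F_x$ and~$P_x$
to each node~$x$ so that~$C_x$, $F_x$, and~$P_x$ satisfy the first statement. The root receives~$P$
and the arcs of~$F$ of level at least~$j+1$.

Let~$x$ be an inner node, let~$B:=B_x$, and let~$A:=V\setminus B$. We \emph{drop} the arcs
of~$F_x\cap\delta(B)$. For every other arc~$e\in F_x$, we have~$\kappa(s_e,t_e)>j=d(B)$, so one of
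the following cases applies.

\textbf{Case 1:~$s_e,t_e\in A$.} If~$e$ is $P_x$-anchored in~$B$, then we say that~$e$ is
\emph{stopped} at~$x$. Otherwise, we pass~$e$ to the left child. This child receives the port
set~$P_x/B=(P_x\cap A)\cup\partial B$.

\textbf{Case 2:~$s_e,t_e\in B$.} In the reverse digraph, the set~$A$ has in-degree~$j$, and we
proceed there as in Case~1 with the roles of~$A$ and~$B$ exchanged. That is,
if~$H[A\setminus Y_e]$ contains a path from~$P_x$ to~$u_e$, then~$e$ is \emph{reverse-stopped}
at~$x$. Otherwise, we pass~$e$ to the right child. The port set of this child consists
of~$P_x\cap B$ and the tails of the arcs of~$\delta(B)$.

The port set of each child contains the label of this child. It guards the arcs of this child by
Lemma~\ref{lem:merge} and Fact~\ref{fact:reverse}. Moreover, the sizes of the two port sets sum up
to at most~$|P_x|+2j$. Hence, the sets at the leaves satisfy the first two statements.

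It remains to count the arcs that reach no leaf. At most~$j(q-1)$ arcs are dropped. Let~$F^+$
consist of the stopped arcs and the arcs~$e\in F$ with~$\ell(e)=j$ and~$r\notin Y_e$. Let~$F^-$
consist of the reverse-stopped arcs and the arcs~$e\in F$ with~$\ell(e)=j$ and~$r\in Y_e$. Every
arc that reaches no leaf is dropped or belongs to~$F^+\cup F^-$. Let~$P^*$ consist of~$P$ and both
endpoints of all arcs in the sets~$\delta(B_x)$. Then,~$|P^*|\le N$ and~$P_x\subseteq P^*$ for
all~$x$.

\begin{myclaim}\label{claim:rooted}
The arcs~$e\in F^+$ have sides~$Z_e$ with which~$F^+$ is $(r,j)$-rooted, every arc of~$F^+$ is
$P^*$-anchored, and~$P^*$ guards~$F^+$.
\end{myclaim}
\begin{claimproof}
If~$\ell(e)=j$, then we set~$Z_e:=Y_e$. Every superset of~$Y_e$ that avoids~$r$ contains~$t_e$ and
thus has in-degree at least~$\lambda(r,t_e)\ge j=d(Y_e)$. Hence,~$Z_e$ is $r$-linked. By
Lemma~\ref{lem:witness} and since~$t_e\in C\subseteq P^*$, the arc~$e$ is $P^*$-anchored.

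If~$e$ is stopped at~$x$, then~$v_e\in B_x$ and~$s_e\notin B_x$. We let~$Z_e$ be the side that
Lemma~\ref{lem:delegate} provides for~$B=B_x$. Since~$Z_e$ contains~$B_x\cap Y_e$, the arc~$e$ is
$P^*$-anchored with this side. Note that~$u_e\in B_x$, because~$e$ was not dropped.

Finally, let~$e,f\in F^+$ be distinct and let~$Q$ be a $(v_e,u_f)$-path in~$H[Z_e\setminus Z_f]$.
Then,~$Q$ lies in~$Y_e$. If~$Q$ avoids~$Y_f$, then it meets~$P$, since~$P$ guards~$F$ with the
original sides. Otherwise,~$Q$ has a vertex~$w\in Y_f\setminus Z_f$. Then,~$f$ is stopped at some
node~$x$, and~$w\notin B_x$ because~$B_x\cap Y_f\subseteq Z_f$. Since~$Q$ ends in~$u_f\in B_x$, it
enters~$B_x$ and meets~$\partial B_x\subseteq P^*$.
\end{claimproof}

If~$j=0$, then~$F^+$ is empty, as no side has in-degree zero. Otherwise,
Claim~\ref{claim:rooted} and Theorem~\ref{thm:root} give~$|F^+|\le 7j^2c_jN$. Passing to the
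reverse digraph exchanges the two cases above and the roles of~$F^+$ and~$F^-$. Thus, by
Fact~\ref{fact:reverse}, the same bound holds for~$F^-$. This proves the third statement.
\end{proof}

Applying Lemma~\ref{lem:class} level by level gives our main result.

\begin{theorem}\label{thm:main}
Let~$H=(V,E)$ be a digraph, let~$\emptyset\ne T\subseteq W\subseteq V$, and let~$k\ge 1$. At
most~$85k^3c_k|W|$ critical arcs have their head in~$W$. The same bound holds for the critical arcs
that have their tail in~$W$.
\end{theorem}
\begin{proof}
Let~$F$ be either of the two arc sets. Then,~$W$ guards~$F$. We apply Lemma~\ref{lem:class} to the
$0$-class~$T$ with the arc set~$F$ and the port set~$W$. For~$j=1,\dots,k$, we then apply it to each
$j$-class with the arc set and the port set obtained for this class in the previous round. No arc
has level~$k+1$, so no arc remains after the last round.

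Summed over all applications, the numbers~$q-1$ add up to the number of $(k+1)$-classes minus one,
which is less than~$|T|$. Hence, by the second statement of the lemma, the numbers~$N$ of any one
round add up to at most~$|W|+2k|T|\le 3k|W|$. By the third statement
and~$c_1+\dots+c_k\le 2c_k$, we conclude that
\[
|F|\le k|T|+\sum_{j=1}^k 14j^2c_j\cdot 3k|W|\le k|W|+84k^3c_k|W|\le 85k^3c_k|W|.\qedhere
\]
\end{proof}

In particular, if~$W$ contains the terminals and is a vertex cover of the underlying undirected
graph, then Rule~\ref{rule:delete} leaves~$\Oh(k^{3/2}4^k|W|)$ arcs, regardless of~$n$. This is a
directed counterpart of the edge bound in the kernelization of Gr\"uttemeier et al.~\cite{GKMS21}.
For~$T=W=V$, Lemma~\ref{lem:safe} and Theorem~\ref{thm:main} give the following; the lower bound
holds because a directed cycle needs all of its~$n$ arcs.

\begin{corollary}\label{cor:arc}
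Every inclusion-minimal $k$-connectivity preserver of a digraph with~$n$ vertices has at
most~$85k^{3/2}4^kn$ arcs, and such a preserver can be computed in polynomial time. For every
constant~$k$, the worst-case size of a smallest $k$-connectivity preserver is~$\Theta(n)$.
\end{corollary}

The bound also holds relative to the optimum of each single instance.

\begin{corollary}\label{cor:approx}
For every constant~$k$, a $k$-connectivity preserver with the minimum number of arcs can be
approximated within a constant factor in polynomial time.
\end{corollary}
\begin{proof}
Let~$H$ be an inclusion-minimal preserver of~$G$ and let~$T$ be the set of vertices in strong
components of size at least two. This set is the same for~$G$ and for all its preservers, so every
preserver has at least~$|T|$ arcs. Every arc~$e$ of~$H$ has a witness~$(s,t,Y)$ for the terminal
set~$V$. Since~$\kappa(s,t)\ge 1$ and~$e$ lies on an $(s,t)$-path, we have~$s,t,v_e\in T$. Thus,~$H$
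has no arcs if~$T=\emptyset$. Otherwise, Theorem~\ref{thm:main} with~$W=T$ shows that~$H$ has at
most~$85k^3c_k|T|$ arcs.
\end{proof}

\subsection{A Linear Bound for Vertex-Disjoint Paths}

For distinct vertices~$s$ and~$t$, let~$\lambda^{\mathrm v}(s,t)$ be the maximum number of
internally vertex-disjoint $(s,t)$-paths, where each arc from~$s$ to~$t$ counts as one path.
Let~$\kappa^{\mathrm v}(s,t):=\min(\lambda^{\mathrm v}(s,t),\lambda^{\mathrm v}(t,s))$. A
\emph{$k$-vertex-connectivity preserver} is a spanning subgraph that
keeps~$\min(k,\kappa^{\mathrm v}(s,t))$ for all distinct~$s$ and~$t$. The
relation~$\kappa^{\mathrm v}(s,t)\ge j$ is not transitive, so there are no classes to split. We
instead reduce to Theorem~\ref{thm:main} by choosing the terminals at random, an idea due to Chuzhoy
and Khanna~\cite{CK12}.

\begin{theorem}\label{thm:vertex}
Every inclusion-minimal $k$-vertex-connectivity preserver of a digraph with~$n$ vertices
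has~$\Oh(k^{7/2}4^kn)$ arcs, and such a preserver can be computed in polynomial time.
\end{theorem}
\begin{proof}
An inclusion-minimal preserver~$H=(V,E)$ is found by deleting arcs one at a time and testing each
deletion by maximum-flow computations. We use randomness only to bound~$|E|$.

Put each vertex into~$T$ independently with probability~$1/k$. We obtain~$H_T$ from~$H$ by
replacing each vertex~$w\notin T$ by two vertices~$w^-$ and~$w^+$ and an arc~$(w^-,w^+)$. The arcs
with head~$w$ now end in~$w^-$, and the arcs with tail~$w$ now start in~$w^+$. The digraph~$H_T$ has
at most~$2n$ vertices. Internally vertex-disjoint paths of~$H$ are arc-disjoint in~$H_T$,
so~$\kappa_{H_T}(s,t)\ge\kappa^{\mathrm v}_H(s,t)$ for all distinct~$s,t\in T$.

Let~$e\in E$. Since~$H$ is inclusion-minimal, there are vertices~$s$ and~$t$
with~$\lambda^{\mathrm v}_{H-e}(s,t)<i$, where~$i:=\min(k,\kappa^{\mathrm v}_H(s,t))$. By Menger's
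theorem, there is a set~$M$ of at most~$i-1$ arcs and vertices other than~$s$ and~$t$ that meets
every $(s,t)$-path of~$H-e$. With probability at least~$k^{-2}(1-1/k)^{k-1}\ge 1/(3k^2)$, the
set~$T$ contains~$s$ and~$t$ and no vertex of~$M$. We show that in this case~$e$ is critical
in~$H_T$.

Let~$M'$ be obtained from~$M$ by replacing each vertex~$w$ by the arc~$(w^-,w^+)$. Let~$Y$ be the
set of vertices of~$H_T$ that cannot be reached from~$s$ after deleting~$M'\cup\{e\}$.
Then,~$s\notin Y$, $t\in Y$, and~$\delta_{H_T}(Y)\subseteq M'\cup\{e\}$.
Since~$d_{H_T}(Y)\ge\kappa_{H_T}(s,t)\ge i>|M'|$, the arc~$e$ enters~$Y$ and~$d_{H_T}(Y)=i$.
Hence,~$(s,t,Y)$ is a witness for~$e$.

Consequently, the expected number of critical arcs of~$H_T$ is at least~$|E|/(3k^2)$. By
Theorem~\ref{thm:main} with~$W=V(H_T)$, this number never exceeds~$170k^3c_kn$.
Thus,~$|E|\le 510k^5c_kn\in\Oh(k^{7/2}4^kn)$.
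\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR18}
S.~Baswana, K.~Choudhary, and L.~Roditty.
Fault-tolerant subgraph for single-source reachability: General and optimal.
\emph{SIAM Journal on Computing}, 47(1), 2018.

\bibitem{BF21}
M.~Belbasi and M.~F\"urer.
Finding all leftmost separators of size~$\le k$.
In \emph{Proceedings of COCOA}, 2021.

\bibitem{CC20}
D.~Chakraborty and K.~Choudhary.
New extremal bounds for reachability and strong-connectivity preservers under failures.
In \emph{Proceedings of ICALP}, 2020.

\bibitem{CDK+21}
P.~Chalermsook, S.~Das, Y.~Kook, B.~Laekhanukit, Y.~P.~Liu, R.~Peng, M.~Sellke, and D.~Vaz.
Vertex sparsification for edge connectivity.
In \emph{Proceedings of SODA}, 2021.

\bibitem{CLL09}
J.~Chen, Y.~Liu, and S.~Lu.
An improved parameterized algorithm for the minimum node multiway cut problem.
\emph{Algorithmica}, 55(1), 2009.

\bibitem{CK12}
J.~Chuzhoy and S.~Khanna.
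An $O(k^3\log n)$-approximation algorithm for vertex-connectivity survivable network design.
\emph{Theory of Computing}, 8, 2012.

\bibitem{Dal77}
M.~Dalmazzo.
Nombre d'arcs dans les graphes $k$-arc-fortement connexes minimaux.
\emph{Comptes Rendus de l'Acad\'emie des Sciences de Paris, S\'erie A}, 285, 1977.

\bibitem{Fra11}
A.~Frank.
\emph{Connections in Combinatorial Optimization}.
Oxford University Press, 2011.

\bibitem{GILP16}
L.~Georgiadis, G.~F.~Italiano, L.~Laura, and N.~Parotsidis.
2-edge connectivity in directed graphs.
\emph{ACM Transactions on Algorithms}, 13(1), 2016.

\bibitem{GILP18}
L.~Georgiadis, G.~F.~Italiano, L.~Laura, and N.~Parotsidis.
2-vertex connectivity in directed graphs.
\emph{Information and Computation}, 261, 2018.

\bibitem{GKMS21}
N.~Gr\"uttemeier, C.~Komusiewicz, N.~Morawietz, and F.~Sommer.
Preventing small $(s,t)$-cuts by protecting edges.
In \emph{Proceedings of WG}, 2021. Full version on arXiv, July 2021.

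\bibitem{HSW25}
G.~Hoppenworth, T.~Saranurak, and B.~Wang.
Near-optimal fault-tolerant strong connectivity preservers.
arXiv:2510.02562, 2025.

\bibitem{LF26}
W.~Lee and C.~Fan.
Optimal-size strong connectivity preservers under two edge failures in subcubic time.
arXiv:2611.16313, 2026.

\bibitem{Lov73}
L.~Lov\'asz.
Connectivity in digraphs.
\emph{Journal of Combinatorial Theory, Series B}, 15(2), 1973.

\bibitem{Mad85}
W.~Mader.
Minimal $n$-fach zusammenh\"angende Digraphen.
\emph{Journal of Combinatorial Theory, Series B}, 38(2), 1985.

\bibitem{Mar06}
D.~Marx.
Parameterized graph separation problems.
\emph{Theoretical Computer Science}, 351(3), 2006.

\bibitem{MOR13}
D.~Marx, B.~O'Sullivan, and I.~Razgon.
Finding small separators in linear time via treewidth reduction.
\emph{ACM Transactions on Algorithms}, 9(4), 2013.

\bibitem{NI92}
H.~Nagamochi and T.~Ibaraki.
A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected
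graph.
\emph{Algorithmica}, 7, 1992.

\end{thebibliography}
\end{document}
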